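\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Tight Bounds for Single-Sink Unsplittable and Priority Flow\\ without the No-Bottleneck Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum unsplittable flow problem, in a network with $n$ nodes and $m$ edges, when a demand may exceed the smallest capacity. Shepherd and Vetta proved that the single-sink case is NP-hard to approximate within $m^{1/2-\epsilon}$, even if all demands and capacities are nearly equal. We strengthen their theorem and match it in terms of $n$.

First, we show that $n^{1/2-\epsilon}$ hardness holds in \emph{planar acyclic} digraphs, for both unsplittable and priority flows. For confluent flows it holds in acyclic digraphs. The earlier reduction starts from a two-path problem that is easy in such networks.

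Second, let $L=\log_2(2+d_{max}/u_{min})$. We give an $O(\sqrt{nL})$-approximation for the number of demands routed, improving on $O(\sqrt m\,L)$. It applies to directed single-sink instances and to all undirected multiflows. In the same settings we obtain $O(\sqrt n)$ for priority flows. For directed multiflows we obtain $O(\sqrt{mL})$.

It follows that, on single-sink instances with $L\le n^\lambda$ and $0<\lambda\le1$, the best polynomial-time ratio has exponent exactly $(1+\lambda)/2$ unless $P=NP$. This answers the two questions that close the paper of Shepherd and Vetta, the first of them in every setting except directed multiflows.
\end{abstract}

\section{Introduction}

This paper determines the approximability, up to factors $n^\epsilon$, of maximum single-sink unsplittable and priority flow. The input is a directed or undirected graph $G=(V,E)$ with $n$ nodes and $m$ edges, where parallel edges are allowed, together with $h$ demands. Demand $i$ has a source $s_i$, a sink $t_i$ and a size $d_i$. If every $t_i$ is the same node $t$, the instance is \emph{single-sink}; in general it is a \emph{multiflow} instance. A solution selects some demands and gives each one a path, under one of the following rules.
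\begin{itemize}
\item {\tt Unsplittable Flow}: The total size routed through an edge $e$ is at most its capacity $u(e)$.
\item {\tt Priority Flow}: Sizes are $1$ and capacities are integers. In addition, demand $i$ is confined to an edge set $E_i$, and the sets $E_i$ are nested.
\item {\tt Confluent Flow}: There is a single sink, the capacities are on the other nodes, and paths that meet must continue together.
\end{itemize}
The {\tt Cardinality} objective counts the selected demands, and the {\tt Throughput} objective adds up their sizes. The \emph{no-bottleneck assumption} (NBA) says that $d_{max}\le u_{min}$. We measure the distance from it by
\[ L=\log_2\left(2+d_{max}/u_{min}\right). \]

\subsection{Previous Work}

Under the NBA, single-sink throughput has a constant-factor approximation \cite{DGG}. Multiflows then have an $O(\sqrt m)$-approximation \cite{BS}, and an $O(\sqrt n)$-approximation in undirected or acyclic graphs \cite{CKS}.

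Without the NBA, Azar and Regev \cite{AR} proved $m^{1-\epsilon}$ hardness for directed graphs, using exponentially large demands. The central result of Shepherd and Vetta is that polynomial hardness needs only a tiny variation in size.

\begin{thm}[\cite{SV}]\label{thm:sv}
For all $\epsilon,\Delta>0$, single-sink unsplittable and confluent flow are NP-hard to approximate within $m^{1/2-\epsilon}$. This is true for both objectives, in directed and in undirected graphs, even if $d_{max}/d_{min}\le1+\Delta$.
\end{thm}

They obtain the same bound for priority flow. Their reduction places an instance of a two disjoint paths problem at each crossing of the half-grid of Guruswami et al.\ \cite{GKRSY}. It cannot be made acyclic, since two disjoint paths can be found in polynomial time in acyclic digraphs \cite{FHW}. For acyclic digraphs, Chalermsook, Laekhanukit and Nanongkai \cite{CLN} proved $n^{1/2-\epsilon}$ hardness of maximum edge-disjoint paths. Their instances are non-planar and have many sinks.

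The best ratios we know of without the NBA are $O(\sqrt m\,L)$ for cardinality \cite{AR,SV}, $O(\sqrt m)$ for throughput \cite{KoSch}, and $O(\sqrt m)$ for priority flow \cite{SV}. In dense graphs none of these beats the ratio $O(n)$ of the plain greedy algorithm. Shepherd and Vetta end with two questions. Can $\sqrt m$ be replaced by $\sqrt n$? Is the correct dependence on $L$ linear, or is it $\sqrt L$?

Later work on confluent flows gave polylogarithmic approximations under the NBA \cite{SVW,GKQ}. We do not improve those results.

\subsection{Our Results}

Our first result extends Theorem~\ref{thm:sv} to a much smaller class of networks.

\begin{thm}\label{thm:dag}
For all $\epsilon,\Delta>0$, each of the following single-sink problems is NP-hard to approximate within $n^{1/2-\epsilon}$, for either objective:
\begin{enumerate}
\item[(a)] unsplittable flow in planar acyclic digraphs, with all sizes and capacities in $[1,1+\Delta]$;
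\item[(b)] priority flow in planar acyclic digraphs with unit capacities;
\item[(c)] confluent flow in acyclic digraphs, with all sizes and capacities in $[1,1+\Delta]$.
\end{enumerate}
Every node other than the sink has degree at most four, and the hardness persists if the directions are erased.
\end{thm}

These instances have $m=O(n)$, so Theorem~\ref{thm:sv} is a consequence. One might hope to raise the exponent of $n$ by using dense graphs. For unsplittable and priority flows, our second result rules this out.

\begin{thm}\label{thm:upper}
The following approximation ratios can be achieved in polynomial time.
\begin{center}\small
\begin{tabular}{|l|ccc|}
\hline
 & Cardinality & Throughput & Priority\\
\hline
(U) undirected multiflow & $O(\sqrt{nL})$ & $O(\sqrt n)$ & $O(\sqrt n)$\\
(S) directed single-sink & $O(\sqrt{nL})$ & $O(\sqrt{n\min\{L,\log 2h\}})$ & $O(\sqrt n)$\\
(D) directed multiflow & $O(\sqrt{mL})$ & $O(\sqrt m)$ & $O(\sqrt m)$\\
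\hline
\end{tabular}
\end{center}
\end{thm}

The last two entries of row (D) were known \cite{KoSch,SV}. To our knowledge the other seven are new. We do not obtain $\sqrt n$ in row (D). That would improve the ratio $\tilde O(n^{2/3})$ for directed edge-disjoint paths \cite{VV}, which is a long-standing problem.

Like the greedy algorithms of \cite{Kl,KS,KoSch}, ours accepts demands that have short paths. The difference is that we do not count edges in highly connected parts of the network, and we postpone all routing decisions there. The analysis uses one potential function for all size classes, which is what reduces $L$ to $\sqrt L$.

The factor $\sqrt L$ is necessary throughout its range.

\begin{thm}\label{thm:chain}
Fix a rational $\lambda\in(0,1]$ and $\epsilon>0$. Cardinality single-sink unsplittable flow is NP-hard to approximate within $n^{(1+\lambda)/2-\epsilon}$ on instances with $L\le n^\lambda$ and $m=\Theta(n)$. This holds for directed graphs and for undirected planar graphs.
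\end{thm}

We claim no novelty for the form of this bound, which appears in \cite{AR} and \cite{SV}. However, the parameters chosen in the arXiv version of \cite{SV} make $L$ nearly linear in $m$, so that proof covers only $\lambda$ close to $1$. We give a short proof for every $\lambda$. Together, the three theorems locate the threshold.

\begin{cor}
Suppose $P\ne NP$, and consider single-sink instances, either directed or undirected. The infimum of the $\gamma$ for which an $O(n^\gamma)$-approximation exists is $1/2$ for priority flow, and also for unsplittable flow with $L=O(\log n)$ under either objective. For cardinality unsplittable flow with $L\le n^\lambda$, it is $(1+\lambda)/2$.
\end{cor}

\subsection{Overview of Paper}

Section~\ref{sec:filter} builds the gadget that replaces the two disjoint paths problem, and Section~\ref{sec:dag} uses it to prove Theorem~\ref{thm:dag}. Section~\ref{sec:chain} proves Theorem~\ref{thm:chain}. Section~\ref{sec:upper}, which can be read on its own, proves Theorem~\ref{thm:upper}.

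\section{The Filter Gadget}\label{sec:filter}

We need a planar acyclic network in which one path crosses many others, and in which it is hard to tell how many of the others can get through. We reduce from the following problem.

\medskip\noindent{\tt Gap Independent Set:} Given a graph $\Gamma$ on $[r]=\{1,\dots,r\}$ with independence number $\alpha$, decide whether $\alpha\ge r^{1-\eta}$ or $\alpha\le r^\eta$.

\medskip\noindent This is NP-hard for every fixed $\eta\in(0,1/2)$ \cite{Z}. The recursion below follows the lexicographic products of \cite{CLN}. As there, paths that change course contribute only an additive error at each level.

Fix an integer $c\ge1$ and put $N=r^c$. Draw $N$ vertical \emph{lanes}, directed downwards, and label them from left to right by the words of $[r]^c$ in lexicographic order. For a word $\sigma$ of length at most $c$, the \emph{block} $B_\sigma$ consists of the lanes whose labels begin with $\sigma$.

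A \emph{strand} across $B_\sigma$ is a horizontal directed path that meets each lane of $B_\sigma$ once. Its end nodes lie in the gaps on the two sides of the block. A meeting is either a \emph{crossing}, which is a shared node, or a \emph{gate}, which is a shared edge. At a gate, the lane arrives from above at the tail and leaves downwards from the head. We use two kinds of \emph{piece}.
\begin{itemize}
\item A \emph{plain strand} has only crossings.
\item A \emph{switch} for an edge $xy$ of $\Gamma$ consists of two left-to-right strands across $B_\sigma$, one above the other, with the same first node and the same last node. The upper strand has gates on the lanes of $B_{\sigma x}$ and the lower strand has gates on those of $B_{\sigma y}$. All other meetings are crossings; see Figure~\ref{fig:switch}.
\end{itemize}

\begin{figure}[h]
\begin{verbatim}
             x      x          y      y
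             |      |          |      |
        .----o==o---o==o-------+------+-------.
        |       |      |       |      |       |
  first o       |      |       |      |       o last
        |       |      |       |      |       |
        '-------+------+-------o==o---o==o----'
                |      |          |      |
\end{verbatim}
\caption{A switch. Gates are drawn {\tt o==o} and crossings {\tt +}.}\label{fig:switch}
\end{figure}

The \emph{track} $\T_\sigma$ is a sequence of pieces, each drawn below the previous one. A \emph{link} edge joins the last node of each piece to the first node of the next. If $|\sigma|=c$, the track is one plain left-to-right strand across $B_\sigma$. Otherwise it consists of:
\begin{enumerate}
\item[(1)] for each edge of $\Gamma$ in turn, a switch across $B_\sigma$ followed by a plain right-to-left strand across $B_\sigma$; and then
\item[(2)] the tracks $\T_{\sigma1},\dots,\T_{\sigma r}$, in this order.
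\end{enumerate}
By induction, $\T_\sigma$ starts in the gap to the left of $B_\sigma$ and ends in the gap to its right. Each link therefore stays within one gap, and the drawing is planar. It is also acyclic: list the pieces from top to bottom, and list the interior of the upper strand of a switch before that of the lower strand.

The \emph{filter} $F_\sigma$ consists of $\T_\sigma$ and the lane edges incident with it. The highest of these edges on a lane is an \emph{entry} and the lowest is an \emph{exit}. Write $F$ for the filter of the empty word. Each lane meets at most $3c|E(\Gamma)|+1$ strands, so $F$ has $O(cr^2N)$ nodes and edges.

In the next two definitions we ignore directions. A \emph{traversal} is a path within the track from its first node to its last. It contains every link, every plain strand, and exactly one strand of each switch. A \emph{descent} of $F_\sigma$ is a path that starts with an entry, ends with an exit, and has all its interior nodes on $\T_\sigma$.

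\begin{lemma}\label{lem:filter}
(a) If $I$ is independent in $\Gamma$, then some traversal of $F$ uses no edge of any lane with label in $I^c$.

(b) For every traversal $P$ of $F$, at most $(1+cr^3)\alpha^c$ edge-disjoint descents avoid the edges of $P$.
\end{lemma}

\begin{proof}
For (a), in each switch for $xy$ take a strand whose gates belong to an end of $xy$ outside $I$.

For (b), we show by induction on $a=c-|\sigma|$ that $F_\sigma$ has at most $(1+ar^3)\alpha^a$ edge-disjoint descents avoiding $P$. If $a=0$ there is only one entry. Let $a>0$, and call the switches across $B_\sigma$ the \emph{top} switches. The only track edges outside $P$ are those on the unused strands of switches.

Call an edge on the unused strand of a top switch a \emph{border} edge unless both its ends lie on lanes of one sub-block $B_{\sigma x}$. There are $(r+1)|E(\Gamma)|\le r^3$ border edges, so at most $r^3$ of the descents use one.

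Let $Q$ be any other descent, with its entry in $B_{\sigma x}$. Every switch that is not a top switch lies across lanes of a single sub-block, and its end nodes have degree one once $P$ is deleted. Hence $Q$ never leaves the lanes of $B_{\sigma x}$.

Let $A$ be the set of $y\in[r]$ such that $P$ uses no gate of a top switch on $B_{\sigma y}$. For each edge of $\Gamma$, the path $P$ uses the gates of one of its ends. So $A$ is independent. If $x\notin A$, then some strand in $P$ has a gate on every lane of $B_{\sigma x}$. Deleting that strand's edges separates the top of the sub-block from its bottom, contradicting the existence of $Q$. Thus $x\in A$.

The part of $Q$ that starts with its last entry of $F_{\sigma x}$ is a descent of $F_{\sigma x}$. By induction, the number of descents is at most
\[ r^3+\alpha\,(1+(a-1)r^3)\,\alpha^{a-1}\le(1+ar^3)\,\alpha^a.\qedhere \]
\end{proof}

\section{Polynomial Hardness in Planar Acyclic Networks}\label{sec:dag}

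We use the half-grid with increasing capacities from \cite{SV}, but replace each entire row by a filter.

\subsection{The Instance $\mathcal G$}

Assume $\Delta\le1$, and number the lanes $1,\dots,N$ from left to right. Stack $N$ copies of $F$, with copy $1$ on top, and call the track of the $i$th copy \emph{track $i$}. In copy $i$, erase the lanes $j\ge i$ but keep the whole track. Lane $j$ now starts at the last node of track $j$, passes through copies $j+1,\dots,N$, and ends at a sink $t$ below the stack. It starts to the right of lanes $1,\dots,j-1$, so the resulting digraph $\mathcal G$ is planar and acyclic. It has $n=O(cr^{2c+2})$ nodes, and all except $t$ have degree at most four.

Demand $i$ has size $d_i=1+i\Delta/N$, and its source is the first node of track $i$. Every edge of track $i$, including its gates, has capacity $d_i$. Every remaining edge of lane $j$ has capacity $d_j$. Sizes exceed $1$ and capacities are at most $2$, so the paths in a feasible solution are edge-disjoint.

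\begin{lemma}\label{lem:gap}
With or without directions, the largest number of demands that can be routed in $\mathcal G$ lies between $\alpha^c$ and $1+(1+cr^3)\alpha^c$.
\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set. For each $i$ whose label is in $I^c$, send demand $i$ along the traversal of track $i$ given by Lemma~\ref{lem:filter}(a), and then down lane $i$. These $\alpha^c$ directed paths are edge-disjoint, and the path of demand $i$ uses only capacities of at least $d_i$.

Now take any solution, ignoring directions, and let $i$ be its largest demand. Apart from the first edge of lane $i$, every non-track edge incident with track $i$ has capacity less than $d_i$. So the path of demand $i$ begins with a traversal $P$ of track $i$, followed by the first edge of lane $i$. Every other routed demand starts above copy $i$ and can use none of these edges. Its path therefore contains a descent of copy $i$ that avoids $P$. Lemma~\ref{lem:filter}(b) bounds the number of such paths.
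\end{proof}

\subsection{Unsplittable, Priority and Confluent Flows}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
(a) Throughput and cardinality differ by a factor of at most $2$ in $\mathcal G$. By Lemma~\ref{lem:gap}, the optimum values in the two cases of {\tt Gap Independent Set} differ by a factor of at least
\[ r^{(1-2\eta)c-3}/(2c+4). \]
Choose constants $\eta$ and $c$ with $(1-2\eta)c-3>(\frac12-\epsilon)(2c+2)$. The reduction then runs in polynomial time, and the gap exceeds $n^{1/2-\epsilon}$ for large $r$.

(b) Let $E_i$ be the set of edges of capacity at least $d_i$, and then reset all sizes and capacities to $1$. The feasible solutions do not change.

(c) Split each crossing into two nodes, one on the lane and one on the strand. Subdivide each edge with a node that takes over its capacity, and give all other non-sink nodes capacity $1+\Delta$. The digraph remains acyclic and grows by a constant factor. The $\alpha^c$ paths of Lemma~\ref{lem:gap} now meet only at $t$, so they form a confluent flow. Conversely, every confluent flow projects to a feasible unsplittable flow in $\mathcal G$. The gap is therefore unchanged.
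\end{proof}

\section{Lower Bounds for Arbitrary Demands}\label{sec:chain}

Here we return to the gadget of \cite{SV}. We are given a graph $H$ with terminals $x_1,y_1,x_2,y_2$, in which each edge is \emph{thick} or \emph{thin}. The question is whether there are edge-disjoint paths from $x_1$ to $y_1$ and from $x_2$ to $y_2$, the second using only thick edges. This is NP-hard for digraphs \cite{FHW}. It is also NP-hard for undirected planar graphs with $x_1,x_2,y_1,y_2$ in this order on the outer face \cite{NSV}; see \cite[Section 2]{SV}.

The idea of combining half-grids with geometrically growing demands comes from \cite{AR,SV}. We put many small half-grids in series, so that all earlier demands cross a half-grid in a single lane.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The network has $q$ stages and junction nodes $o_0,\dots,o_q=t$. Stage $a$ has vertical lanes $0,\dots,p$, all ending at $o_a$. Put $d_{a,i}=(4p)^a(1+i/p)$ for $0\le i\le p$. Lane $0$ starts at $o_{a-1}$. For $i\ge1$, a demand of size $d_{a,i}$ sits at the left end of a horizontal track $i$. This track lies below the earlier tracks, crosses lanes $0,\dots,i-1$, and then turns down to become lane $i$.

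Replace each crossing by a copy of $H$. The lane enters at $x_1$ and leaves at $y_1$, and the track enters at $x_2$ and leaves at $y_2$. Track $i$ and lane $i$ have capacity $d_{a,i}$. Within a copy of $H$, thick edges get the capacity of the track and thin edges get that of the lane. In the undirected case the network is planar.

Suppose $H$ is a YES-instance. The demands of the stages before $a$ have total size at most $\sum_{b<a}2p(4p)^b<(4p)^a$, so they fit together in lane $0$ of stage $a$. Hence all $pq$ demands can be routed.

Suppose $H$ is a NO-instance, and consider the largest routed demand. The capacities force it along its whole track and into its lane. It crosses each copy of $H$ from $x_2$ to $y_2$ on thick edges, and it saturates every edge that it uses on the track. Any other routed demand starts above this track. It would have to cross one of these copies from $x_1$ to $y_1$ on the remaining edges, which is impossible. So only one demand is routed.

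It remains to choose the parameters. Let $z=|V(H)|+|E(H)|$, and fix an integer $C>\max\{2/\lambda,2/\epsilon\}$. Put
\[ n=z^C,\qquad p=\lfloor n^{(1-\lambda)/2}\rfloor,\qquad q=\lfloor n^\lambda/z^2\rfloor. \]
The network has $O(zp^2q)=O(n/z)$ nodes and edges. Attach a path of capacity $4p$ at $o_0$ to bring the number of nodes up to $n$. We have $u_{min}=4p$ and $d_{max}=2(4p)^q$, so $L\le q\log_2(4p)\le n^\lambda$ for large $z$. The gap is $pq\ge n^{(1+\lambda)/2-2/C}/4$, as required.
\end{proof}

\section{Upper Bounds for Flows with Arbitrary Demands}\label{sec:upper}

We treat the three settings of Theorem~\ref{thm:upper} together. Put $\nu=n$ in settings (U) and (S), and $\nu=m$ in setting (D). Delete the demands that cannot be routed even alone, and index the rest so that $d_1\ge\dots\ge d_h$. The \emph{weight} $w_i$ is $1$ for cardinality and $d_i$ for throughput. We write $w(A)$ for the total weight of a set $A$.

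\subsection{Inserting One Demand}

Fix capacities $\rho$, a demand $i$ and an integer $k\ge1$. Let $M$ be the multigraph on $V$ with $\lfloor\rho(e)/d_i\rfloor$ copies of each edge $e$. We first say which parts of the network are \emph{safe}.

\begin{itemize}
\item[(U)] Call $S\subseteq V$ \emph{rich} if $M[S]$ has $k$ edge-disjoint spanning trees. By the theorem of Nash-Williams and Tutte \cite{NW,Tu}, this holds exactly when every partition $\pi$ of $S$ is crossed by at least $k(|\pi|-1)$ edges of $M[S]$. The union of two intersecting rich sets is rich. So the maximal rich sets, called \emph{clusters}, partition $V$. An edge of $G$ is safe if its ends lie in one cluster.
\item[(D)] An edge is safe if it has at least $k$ copies in $M$.
\item[(S)] A node is safe if it is $t$, or if it has $k$ edge-disjoint paths to $t$ in $M$.
\end{itemize}

In (U) and (D), an \emph{access set} for $i$ is the set of unsafe edges on some $s_i$--$t_i$ path in $M$. In (S), it is the edge set of a path in $M$ from $s_i$ whose last node is its only safe node. In all cases, each $s_i$--$t_i$ path in $M$ contains an access set.

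Only $k$ copies of any edge matter. The clusters and their trees can be found by matroid partition \cite{Ed}, and the safe nodes by maximum flow. A shortest path computation then gives a smallest access set. All of this takes time polynomial in $k$ and the input size.

The next lemma says that it suffices to reserve capacity on an access set. In setting (S) we reroute by a stable matching, a device used for disjoint paths in \cite{CHR} and, in extended form, for confluent flows in \cite{SVW}.

\begin{lemma}\label{lem:insert}
Let $X$ be an access set for $i$. Let $A$ be a set of other demands, routed within the capacities $\rho-d_i\mathbf 1_X$. Suppose $A$ is divided into at most $k-1$ bundles, each of total size at most $d_i$, and that in setting (S) each bundle is a single demand. Then $A\cup\{i\}$ can be routed within $\rho$ in polynomial time. Each demand uses only edges of its old path and edges with a copy in $M$.
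\end{lemma}

\begin{proof}
\emph{Settings (U) and (D).} There are edge-disjoint subgraphs $W_1,\dots,W_k$ of $M$, made of safe edges, each of which joins the ends of every safe edge. In (U), let $W_a$ contain the $a$th spanning tree of every cluster. In (D), let it contain the $a$th copy of every safe edge. Assign distinct subgraphs to the bundles and to $i$.

Give $i$ the path that defines $X$. On every path, replace each safe edge by a path in the assigned subgraph, and then shortcut the resulting walk to a path. An unsafe edge gains no load, except for $d_i$ on $X$. A safe edge carries at most $d_i$ for each of its copies in $M$. So the capacities are respected.

\emph{Setting (S).} Let $R$ be the path with edge set $X$, ending at the safe node $v$. If $v=t$, route $i$ on $R$. Otherwise take $k$ edge-disjoint $v$--$t$ paths in $M$, and keep the part of each from its last node on $R$. Call these parts \emph{tails}. No tail uses an edge of $X$.

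Form a bipartite multigraph between $A$ and the tails. It has one edge $(a,Q,e)$ whenever $e\in E$ lies on both the tail $Q$ and the old path of $a$. Demand $a$ prefers triples in which $e$ is earlier on its path. Tail $Q$ prefers triples in which $e$ is later on $Q$. Break ties arbitrarily and take a stable matching \cite{GS}. Thus every triple outside the matching has an end that is matched by a triple it prefers.

If $(a,Q,e)$ is in the matching, let $a$ keep the part of its old path strictly before $e$, and follow $Q$ from $e$ onwards. An unmatched demand keeps its whole path. As $|A|<k$, some tail $Q_0$ is unmatched. Route $i$ along $R$ to the start of $Q_0$ and then along $Q_0$. Shortcut all walks to paths. We check the load on an edge $f$.
\begin{itemize}
\item Suppose $f\in X$. No tail contains $f$, so its load rises by at most $d_i$.
\item Suppose $f\notin X$ lies on the kept part of the path of some $a\in A$. Let $Q$ be any tail through $f$. Demand $a$ prefers $(a,Q,f)$ to its outcome, so $Q$ is matched at $f$ or at a later edge. Hence $Q\ne Q_0$. Moreover, a demand that uses $f$ along $Q$ is matched at $f$, and so used $f$ before. The load on $f$ does not rise.
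\item Otherwise $f$ is used only along tails. At most $\lfloor\rho(f)/d_i\rfloor$ tails contain $f$, and each carries at most one demand, of size at most $d_i$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Algorithm}

Partition $\{1,\dots,h\}$ into consecutive intervals $J_1,\dots,J_\Lambda$, called \emph{groups}. We allow two kinds of grouping:
\begin{enumerate}
\item[(i)] sizes within a group differ by a factor less than $2$;
\item[(ii)] there is one group, the objective is throughput, and the setting is (U) or (D).
\end{enumerate}
Put $\tau=\lceil\sqrt{\nu/\Lambda}\,\rceil$. For a group $J$ and a target $T\ge w_1$, a \emph{run} proceeds as follows.

\begin{quote}
Start with $\rho=u$, and examine the demands $i\in J$ in increasing order of index. Let $\rho_i$ be the current capacities. Let $M_i$ be the multigraph defined by $\rho_i$ and $d_i$, and define safety using
\[ k_i=\min\{h,\lfloor4T/w_i\rfloor\}. \]
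If $i$ has an access set $X_i$ with at most $\tau$ edges, \emph{accept} $i$ and subtract $d_i$ from $\rho$ on $X_i$. Stop with \emph{success} as soon as the accepted weight is at least $T$. If the group is exhausted first, the run \emph{fails}.
\end{quote}

Runs on different groups are independent: each starts from the full capacities.

\begin{lemma}\label{lem:route}
The demands accepted in a run can be routed together in polynomial time.
\end{lemma}

\begin{proof}
We insert the accepted demands from last to first. The invariant is that $i$ and the set $A$ of demands accepted after it can be routed within $\rho_i$. By induction, $A$ is routed within $\rho_i-d_i\mathbf 1_{X_i}$. Also $w(A)<T$, because all accepted demands but the last have total weight less than $T$, and the last weighs at most $w_i$.

For a grouping of kind (i), use single demands as bundles. There are fewer than $2T/w_i$ of them. For kind (ii), pack $A$ in order into bundles of size at most $d_i=w_i$, opening a new bundle only when the next demand does not fit. Two consecutive bundles have total size more than $d_i$, so there are fewer than $2T/w_i+1$ bundles.

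In both cases the number $b$ of bundles satisfies $b+1\le4T/w_i$ and $b+1\le h$. So $b\le k_i-1$, and Lemma~\ref{lem:insert} applies.
\end{proof}

\subsection{The Analysis}

\begin{lemma}\label{lem:fail}
If the runs on $J_1,\dots,J_\Lambda$ with target $T$ all fail, then
\[ \opt\le(9\tau\Lambda+16\nu/\tau)\,T. \]
\end{lemma}

\begin{proof}
Fix an optimal set $O$ of demands, with paths $P_j$. Let $g_\ell(e)$ be the total amount subtracted from $e$ in the run on $J_\ell$. Call $e$ \emph{damaged} in that run if $g_\ell(e)>u(e)/2$. Let $Z_\ell$ be the set of $j\in O\cap(J_1\cup\dots\cup J_\ell)$ such that $P_j$ contains an edge damaged in run $\ell$.

The total size of $Z_\ell$ is at most the capacity of the damaged edges. This is at most $2\tau$ times the total size accepted in the run. Furthermore, $w_j/d_j\le2w_i/d_i$ for all $j\in Z_\ell$ and $i\in J_\ell$, under either objective. Hence
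\begin{equation}\label{eq:Z}
w(Z_\ell)\le4\tau T.
\end{equation}
The other optimal paths survive in the following sense.

\begin{claim}\label{cl:pack}
Let $j\in J_\ell$ and $B\subseteq\{j'\in O\setminus Z_\ell: j'\le j\}$. Every edge $e$ has at least $w(\{j'\in B:e\in P_{j'}\})/(4w_j)$ copies in $M_j$.
\end{claim}

\begin{proof}
We may assume that $e$ lies on one of these paths. Then $e$ is undamaged and $u(e)\ge d_j$, so $\rho_j(e)\ge u(e)/2$. If nothing was subtracted from $e$ before $j$, then $\rho_j(e)=u(e)\ge d_j$. Otherwise at least $d_j$ was subtracted, and $\rho_j(e)\ge g_\ell(e)\ge d_j$. In both cases
\[ \lfloor\rho_j(e)/d_j\rfloor\ge\rho_j(e)/(2d_j)\ge u(e)/(4d_j). \]
Finally, $u(e)$ is at least the total size of the optimal demands using $e$, and $d_{j'}/d_j\ge w_{j'}/w_j$ for $j'\le j$.
\end{proof}

Call $j\in O\cap J_\ell$ \emph{far} if it is neither accepted in run $\ell$ nor a member of $Z_\ell$. By Claim~\ref{cl:pack} with $B=\{j\}$, the path $P_j$ then lies in $M_j$. Since $j$ was rejected, the access set on $P_j$ has more than $\tau$ edges. Choose a set $Y_j$ of exactly $\tau$ of them.

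For a set $B$ of far demands, put $y_B(e)=w(\{j\in B:e\in Y_j\})$. Let $K=16T$, and define
\[
\Phi(B)=\begin{cases}
\min_\pi\,\bigl[\,y_B(\delta(\pi))+K(n-|\pi|)\,\bigr]&\text{in (U)},\\[2pt]
\sum_{v\in V}\min\{K,\,y_B(\delta^+(v))\}&\text{in (S)},\\[2pt]
\sum_{e\in E}\min\{K,\,y_B(e)\}&\text{in (D)}.
\end{cases}
\]
Here $\pi$ ranges over the partitions of $V$, and $\delta(\pi)$ is the set of edges between different parts. In each case $\Phi(\emptyset)=0$ and $\Phi\le K\nu$. Adding a demand $j$ to $B$ increases $\Phi$ by an amount between $0$ and $\tau w_j$.

\begin{claim}\label{cl:grow}
Let $j\in J_\ell$ be far, and let $B$ be a set of far demands that precede $j$ and are not in $Z_\ell$. Then $\Phi(B\cup\{j\})=\Phi(B)+\tau w_j$.
\end{claim}

\begin{proof}
Write $y=y_{B\cup\{j\}}$. By Claim~\ref{cl:pack}, each edge $e$ has at least $y(e)/(4w_j)$ copies in $M_j$. Note also that $K/(4w_j)\ge k_j$.

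In (D), each $e\in Y_j$ has fewer than $k_j$ copies, so $y(e)<K$. Its term in $\Phi$ therefore increases by the full $w_j$.

In (S), let an edge of $Y_j$ leave the node $v$, so that $v$ is unsafe. For each $j'\in B\cup\{j\}$ with $v\in P_{j'}$, send $w_{j'}/(4w_j)$ units along $P_{j'}$ from $v$ to $t$. By Claim~\ref{cl:pack}, this flow is feasible in $M_j$. Its value is at least $y(\delta^+(v))/(4w_j)$. By flow integrality, $y(\delta^+(v))\ge K$ would make $v$ safe. So the term of $v$ increases by the full $w_j$, and there are $\tau$ such nodes.

In (U), let $\pi$ attain the minimum for $B\cup\{j\}$. Take a part $S$ of $\pi$ and a partition $\pi'$ of $S$. Refining $\pi$ by $\pi'$ cannot lower the value. So the edges inside $S$ that cross $\pi'$ have $y$-weight at least $K(|\pi'|-1)$, and they have at least $k_j(|\pi'|-1)$ copies in $M_j$. Thus every part of $\pi$ is rich. The edges of $Y_j$ are unsafe, so they all lie in $\delta(\pi)$. Evaluating $\pi$ for $B$ gives $\Phi(B)\le\Phi(B\cup\{j\})-\tau w_j$.
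\end{proof}

Let $C_\ell$ be the set of far demands in $J_1\cup\dots\cup J_\ell$, with $C_0=\emptyset$. Start from $C_{\ell-1}\setminus Z_\ell$ and add the far demands of $J_\ell$ in order. Claim~\ref{cl:grow} gives
\begin{align*}
\Phi(C_\ell)&\ge\Phi(C_{\ell-1}\setminus Z_\ell)+\tau\,w(C_\ell\cap J_\ell)\\
&\ge\Phi(C_{\ell-1})-\tau\,w(Z_\ell)+\tau\,w(C_\ell\cap J_\ell).
\end{align*}
Summing over $\ell$ and using \eqref{eq:Z}, we obtain $w(C_\Lambda)\le16\nu T/\tau+4\tau\Lambda T$. Every demand of $O\cap J_\ell$ is accepted, lies in $Z_\ell$, or is far. Therefore
\[ \opt\le\Lambda T+4\tau\Lambda T+w(C_\Lambda)\le(9\tau\Lambda+16\nu/\tau)\,T.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:groups}
Given a grouping of kind (i) or (ii) with $\Lambda$ groups, an $O(\sqrt{\nu\Lambda})$-approximation can be found in polynomial time.
\end{lemma}

\begin{proof}
Suppose $\Lambda\le\nu$. Try $T=w_1,2w_1,4w_1,\dots$ until all the runs fail, which happens once $T>hw_1$. Return a successful run for the previous target, or demand $1$ alone if there is no previous target. By Lemma~\ref{lem:route} this is a solution, and its weight is at least $T/2$. By Lemma~\ref{lem:fail},
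\[ \opt\le(25\sqrt{\nu\Lambda}+9\Lambda)\,T\le34\sqrt{\nu\Lambda}\;T. \]

If $\Lambda>\nu$, the standard greedy ratio $O(\nu)$ suffices; we recall the argument. Route each demand in turn if it fits. Charge each rejected optimal demand to an edge of its optimal path that had too little room for it.

For cardinality, process the demands by increasing size. If $a$ greedy paths use $e$, and $d$ is the smallest size charged to $e$, then $u(e)<(a+1)d$. So at most $a$ demands are charged to $e$. For throughput, process them by decreasing size. A charged edge then has greedy load more than $u(e)/2$, so the size charged to it is at most twice that load. Each path has at most $\nu$ edges, so both ratios are at most $2\nu+1$.
\end{proof}

\subsection{Unsplittable Flow with Arbitrary Demands}

Very small demands are handled by known results. With unit demands and integer capacities, a fractional routing can be rounded in polynomial time with a loss of $O(\sqrt n)$ in (U) \cite{CKS} and $O(\sqrt m)$ in (D) \cite{BS}. In (S) there is no loss, by flow integrality. We apply these through the scaling method of Kolliopoulos and Stein \cite{KS}.

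\begin{lemma}\label{lem:small}
If $d_{max}\le u_{min}/4$, then cardinality can be approximated within $O(\sqrt\nu)$.
\end{lemma}

\begin{proof}
Solve the linear program that maximises $\sum_ix_i$, where $0\le x_i\le1$ and demand $i$ sends $d_ix_i$ units of splittable flow. For $a\ge2$, put $D_a=u_{min}/2^a$. Let class $a$ consist of the demands with sizes in $(D_a/2,D_a]$, and let $f_a(e)$ be their flow on $e$.

Treat class $a$ as a unit-demand instance with capacities $\lceil f_a(e)/(2D_a)\rceil$. Dividing its flow by $2D_a$ gives a fractional routing in which demand $i$ sends between $x_i/4$ and $1/2$. Round each class separately. The union of the resulting solutions puts load at most $u(e)/2+\sum_{a\ge2}D_a\le u(e)$ on each edge $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for unsplittable flow]
For cardinality, the demands larger than $u_{min}/4$ form $O(L)$ groups of kind (i). Apply Lemma~\ref{lem:groups} to them and Lemma~\ref{lem:small} to the rest, and return the better solution. The ratio is $O(\sqrt{\nu L})$.

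For throughput in (U) and (D), apply Lemma~\ref{lem:groups} with a single group.

For throughput in (S), the demands smaller than $d_{max}/h$ have total size at most $d_{max}$. Discarding them costs a factor of at most $2$. Among the rest, those of size at most $u_{min}$ admit a constant-factor approximation \cite{DGG}. The others form $O(\min\{L,\log 2h\})$ groups of kind (i), and Lemma~\ref{lem:groups} applies.
\end{proof}

\subsection{Priority Flow}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for priority flow]
Index the demands so that $E_1\subseteq\dots\subseteq E_h$, and put them in a single group of kind (i). Run the same algorithm, except that $M_i$ contains copies only of edges in $E_i$.

Two steps need checking. When Lemma~\ref{lem:route} inserts demand $i$, every newly used edge has a copy in $M_i$. It therefore lies in $E_i$, and is permitted for $i$ and for all later demands. In Claim~\ref{cl:pack}, each path $P_{j'}$ with $j'\le j$ lies in $E_{j'}\subseteq E_j$, so the claim still holds. The rest of the analysis is unchanged, and $\Lambda=1$ gives the ratio $O(\sqrt\nu)$.
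\end{proof}

\section{Conclusion}

Three questions remain. The first is whether $\sqrt m$ can be replaced by $\sqrt n$ for directed multiflows, which includes the edge-disjoint paths problem. The second is whether the logarithmic term for directed single-sink throughput can be removed; it arises only because Lemma~\ref{lem:insert} does not allow larger bundles in setting (S). The third is whether Theorem~\ref{thm:chain} holds in acyclic digraphs. Our filter does not give this, since one open lane can carry all the much smaller demands.

\end{document}
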